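\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\def\inv{{\rm inv}}
\def\Br{{\rm Br}}
\def\PP{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\begin{document}
\title[Two obstructions to integral points]
{Short proofs of two Brauer--Manin obstructions to integral points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14G12 (primary); 11D25, 14F22 (secondary).}

\begin{abstract}
We give elementary proofs that two equations of Kresch and Tschinkel
violate the integral Hasse principle, and we obtain both transcendental
Brauer--Manin obstructions from a single determinant.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Let $f\in\Z[x,y,z]$ be a primitive form defining a smooth curve
$D\subset\PP^2_\Q$.
The equation $f=1$ can be soluble in $\Q$ and in every $\Z_p$ without
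being soluble in $\Z$.
To put this geometrically, let $\mathcal U\subset\PP^2_\Z$ be the open
subscheme $f\ne0$, with generic fiber $U$.
A point of $\mathcal U$ over $\Z$ or $\Z_p$ is a triple, up to scaling by
units, at which the value of $f$ is a unit.
For $A\in\Br(U)$, global reciprocity confines $\mathcal U(\Z)$ to the set
$$\Bigl\{\,(u_v)\in U(\R)\times\prod_p\mathcal U(\Z_p)\ \Big|\
\sum_v\inv_v A(u_v)=0\,\Bigr\}.$$
This condition may exclude all families of local points, or an open set
of them.
One then has a Brauer--Manin obstruction to the integral Hasse principle,
or to strong approximation.
The class $A$ is called \emph{transcendental} if it is nonzero in
$\Br(U\otimes\bar\Q)$.

Manin's obstruction \cite{manin} was adapted to integral points by
Colliot-Th\'el\`ene and Xu \cite{ctx}.
For later work on affine surfaces, see \cite{ctw}, \cite{js}.
Kresch and Tschinkel \cite{kt} found a quartic and a cubic $f$ for which a
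transcendental class rules out integer solutions of $f=1$.
They start from an unramified double cover of $D$, apply a different
construction from the literature in each case to get an algebra with that
ramification, and then evaluate the algebra at all places.
(Our references are to the 2007 version of their paper.)

We reprove both results.
The insolubility of each equation takes one paragraph and makes no use of
Brauer groups.
For the quartic we need only that $-1$ is not a square modulo a prime
$p\equiv3\pmod4$; for the cubic, the reciprocity law for the Jacobi symbol.

The assertions about Brauer groups come from the fact that both forms can
be written as
\begin{equation}
\label{eq:shape}
f=ra^2+sb^2+rsc.
\end{equation}
Here $r,s,a,b,c$ are integral forms, $rs$ is prime to $f$, and each term
has degree $\deg f$ (the zero form may be given any degree).
The quadratic form
$$Q=s\xi^2+r\eta^2+2a\xi\zeta+2b\eta\zeta-c\zeta^2$$
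has determinant $-f$.
It is homogeneous when $x,y,z$ have weight $1$ and $\xi,\eta,\zeta$ have
weights $\deg a-\deg s$, $\deg b-\deg r$, $0$.
So $Q=0$ is a conic bundle, smooth over $\mathcal U\otimes\Z[1/2]$.
Like any Severi--Brauer scheme \cite[\S8]{groth}, it has a class
$A\in\Br(\mathcal U\otimes\Z[1/2])$.
Completing squares gives
$$rsf\,Q=rf\,(s\xi+a\zeta)^2+sf\,(r\eta+b\zeta)^2-(f\zeta)^2,$$
so on the part of $U$ where $rs\ne0$ this is the class of the quaternion
algebra
\begin{equation}
\label{eq:A}
A=(rf,\,sf).
\end{equation}
The entries have even degree, hence their values are well defined up to
squares.
We read off four properties.
\begin{itemize}
\item[(a)] $A$ vanishes on $\mathcal U(\Z_p)$ for odd $p$, since
$\Br(\Z_p)=0$.
\item[(b)] $A$ vanishes on $U(\R)$ if $rf$ and $sf$ are never both
negative. Points with $rs=0$ are covered by continuity.
\item[(c)] $A$ has invariant $1/2$ at any $\Z_2$-point with
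$rf\equiv sf\equiv3\pmod4$, since the Hilbert symbol of $2$-adic units
$m,n$ is $(-1)^{(m-1)(n-1)/4}$.
\item[(d)] In the chart $z=1$, the residue (tame symbol) of $A$ along $D$
is $-rs$ modulo squares.
On a cover of $\PP^2$, along a curve over $D$ with ramification index $e$,
it is $(-rs)^e$.
\end{itemize}
A split algebra has trivial residues, so $A$ is transcendental as soon as
$-rs$ is not a square in $\bar\Q(D)$.

The two equations and their rational and $2$-adic solutions are taken from
\cite{kt}, and our classes turn out to equal the ones used there.
The argument for the quartic is modeled on Lebesgue's treatment of
$y^2=x^3+7$ \cite{lebesgue}.
The one for the cubic is the obstruction of \cite{kt} reduced to
Jacobi symbols; for other translations between the two languages, see
\cite{ctx}, \cite{ctwx}.
That symmetric determinants produce Brauer classes ramified along plane
curves is well known; see \cite{vg}, \cite{ioov}.
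What this note adds is the observation that both examples have the shape
\eqref{eq:shape}, which can be seen by inspection and leaves almost
nothing to compute.

\section{Quartic}

The first equation is
\begin{equation}
\label{eq:qu}
f(x,y,z):=-2x^4-y^4+18z^4=1.
\end{equation}
We prove the following.
\begin{itemize}
\item[(i)] It is soluble in $\Z_p$ for every prime $p$.
\item[(ii)] It is soluble in $\Q$.
\item[(iii)] It is insoluble in $\Z$.
\item[(iv)] A transcendental class in $\Br(U)$ obstructs the integral
Hasse principle for \eqref{eq:qu} and strong approximation on
$\mathcal U$.
This class becomes unramified on the del Pezzo surface $w^2=f$.
\end{itemize}

The triple $(1/2,0,1/2)$ settles (ii), as well as (i) for odd $p$.
For $p=2$ take $(0,\sqrt[4]{17},1)$; every element of $1+16\Z_2$ is a
fourth power.

For (iii), write the equation as
$$y^4+1=2(3z^2-x^2)(3z^2+x^2).$$
In an integer solution $y$ is odd.
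Reducing modulo $8$ then gives $z^4-x^4\equiv1\pmod4$, so
\begin{equation}
\label{eq:parity}
(x,y,z)\equiv(0,1,1)\pmod2.
\end{equation}
Thus the positive integer $3z^2+x^2$ is $3$ modulo $4$, and has a prime
factor $p\equiv3\pmod4$.
But $p$ divides $y^4+1$, so $-1$ is a square modulo $p$, a contradiction.

For (iv), the same factorization is \eqref{eq:shape} with
$$r=-1,\qquad s=x^2+3z^2,\qquad a=y^2,\qquad b=0,\qquad c=2x^2-6z^2.$$
Hence
$$A=(-f,\,sf)=(-f,\,x^2+3z^2).$$
As $s\ge0$, property (b) applies.
At a $\Z_2$-point satisfying \eqref{eq:parity} we have $f\equiv1$ and
$s\equiv3\pmod4$, so (c) applies.
With (a), this shows that the invariants of $A$ sum to $1/2$ on every
element of $U(\R)\times\prod_p\mathcal U(\Z_p)$ whose $2$-adic component
satisfies \eqref{eq:parity}.
These elements form an open set.
It contains all families of local solutions of \eqref{eq:qu}, because the
derivation of \eqref{eq:parity} is valid in $\Z_2$, and in particular it is
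nonempty.
This gives both obstructions: $\mathcal U$ has the integral point
$(0:1:0)$, yet $f$ has an odd prime factor at every integer triple
satisfying \eqref{eq:parity}.

The residue of $A$ along $D$ is $x^2+3$.
We have $\bar\Q(D)=\bar\Q(x)(\sqrt[4]{P})$ with $P=2(3-x^2)(3+x^2)$.
This is a cyclic extension of $\bar\Q(x)$, and its only quadratic
subextension is generated by $\sqrt P$.
Neither $x^2+3$ nor $P/(x^2+3)$ is a square in $\bar\Q(x)$.
So $x^2+3$ is not a square in $\bar\Q(D)$, and $A$ is transcendental.

On the surface $w^2=f$ in $\PP(1,1,1,2)$, the only possible residue of $A$
is along $w=0$, and it is trivial by (d) with $e=2$.
On a smooth variety in characteristic $0$, a Brauer class of the function
field with trivial residues extends to the whole variety
\cite[\S3.7]{cts}.
This completes the proof of (iv).

\smallskip
Although the proof does not need it, we check that $A$ is the element of
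$\Br(U)$ found in \cite{kt}.
That element is $(fh,-gh)$, where
$$g=-28x^2-36xy+7y^2+72z^2,\qquad h=-25x^2+16xy-22y^2+81z^2.$$
The identity
$$ghs+\bigl((2x+17y)s-(26x+5y)y^2\bigr)^2=\bigl(324s-(26x+5y)^2\bigr)f$$
shows that the residues $-gh$ and $s$ along $D$ agree up to squares.
So the two classes differ by an element of $\Br(\PP^2_\Q)=\Br(\Q)$.
Their values at $(1:0:0)$ are $(2,-7)$ and $(2,1)$, both split, so the
classes are equal.

\section{Cubic}

The second equation is
\begin{equation}
\label{eq:cu}
f(x,y,z):=y^2z-(4x-z)(16x^2+20xz+7z^2)=1.
\end{equation}
We prove that it too satisfies (i)--(iii), that a transcendental class
obstructs the integral Hasse principle on $\mathcal U$ itself, and that
this class stays ramified and transcendental on the universal cover of $U$.
For (i) and (ii), use $(1/4,1,1)$ and, at $p=2$, the triple
$(0,0,7^{-1/3})$; every $2$-adic unit is a cube.

For (iii), put
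$$s=z-4x,\qquad q=16x^2+20xz+7z^2=(4x+\tfrac52z)^2+\tfrac34z^2,$$
so that the equation reads $zy^2+sq=1$.
Suppose it has an integer solution.
Modulo $4$ we get $z(y^2-z^2)\equiv1$, so $z$ is odd, $y$ is even, and
$z\equiv s\equiv3\pmod4$.
The integers $z$ and $s$ are coprime, and they are not both negative,
since $q\ge0$.
Each is a square modulo the other, since
$$zy^2\equiv1\pmod s,\qquad s(4x)^2\equiv1\pmod z.$$
Jacobi's reciprocity law, valid for coprime odd integers that are not both
negative, now gives the contradiction
$$1=\Bigl(\frac{z}{|s|}\Bigr)\Bigl(\frac{s}{|z|}\Bigr)
=(-1)^{(z-1)(s-1)/4}=-1.$$
Having odd degree, $f$ does not represent $-1$ either, so
$\mathcal U(\Z)=\emptyset$.

To obtain the Brauer class, note that \eqref{eq:shape} holds with
$$r=z,\qquad s=z-4x,\qquad a=y,\qquad b=4x,\qquad c=20x+7z.$$
Hence
$$A=(zf,\,sf)=(zf,\,(4x-z)z),$$
and the last symbol is the one in \cite{kt}, where it is attributed to
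Jacob.
Since $f^2=(zf)y^2+(sf)q$ and $q\ge0$, property (b) applies.
At any point of $\mathcal U(\Z_2)$ the value
$f\equiv z(y^2-z^2)\pmod4$ is odd, so $z$ is odd and $y$ is even.
Then $f\equiv-z\equiv-s\pmod4$, and (c) applies.
With (a), the invariants of $A$ sum to $1/2$ on all of
$U(\R)\times\prod_p\mathcal U(\Z_p)$, a set which is nonempty by (i)
and (ii).
This is the obstruction to the integral Hasse principle.

The residue of $A$ along $D$ is $4x-1$.
Here $\bar\Q(D)=\bar\Q(x)(\sqrt P)$ with $P=(4x-1)(16x^2+20x+7)$.
Neither of these two factors is a square in $\bar\Q(x)$.
So $4x-1$ is not a square in $\bar\Q(D)$, and $A$ is transcendental.

Finally, the complement of a smooth plane curve of degree $d$ has
geometric fundamental group $\Z/d\Z$ \cite{zariski}.
The universal cover of $U\otimes\bar\Q$ is therefore the part $t\ne0$ of
the cubic surface $t^3=f$.
The curve $t=0$ maps isomorphically to $D$, with $e=3$.
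By (d), the residue of $A$ along it is $(4x-1)^3$, which is still not a
square in $\bar\Q(D)$.
Thus the pull-back of $A$ is ramified and transcendental.

\end{document}
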